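\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Exact Loss Coefficient and Stability Bound for an Impurity\\ in a Strongly Interacting Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atom weakly coupled to a resonant spin mixture of fermions is lost at a rate $\gamma C$, where $C$ is Tan's contact and $\gamma$ has so far been a fit parameter. We calculate $\gamma$ exactly for zero-range interactions and any mass ratio, when the two interspecies scattering lengths are equal or opposite, or when one of them vanishes. For a positive scattering length $b$ we find a sharp upper bound that is independent of the short-range three-body physics and holds throughout the BEC-BCS crossover. At the $^{40}$K-$^6$Li mass ratio the bound is $0.086\,\hbar b^2/m$, with $m$ the Li mass. This is more than two hundred times below the mean value for negative $b$.
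\end{abstract}

\maketitle

A second species immersed in a strongly interacting Fermi gas can serve as a thermometer, as a local probe, or as a second superfluid \cite{Spiegelhalder,Ferrier}. All these uses depend on its lifetime. The Pauli principle protects the two-component gas against decay \cite{PSS}, but it does not protect a third, distinguishable atom, and three-state mixtures of $^6$Li can decay quickly \cite{ThreeState}. Spiegelhalder \emph{et al.}\ \cite{Spiegelhalder} nevertheless found $^{40}$K to be long-lived in resonant $^6$Li. They measured upper limits for its loss coefficients across the crossover from Bose-Einstein condensation (BEC) to Bardeen-Cooper-Schrieffer (BCS) pairing. Similar stability was later seen with Yb \cite{Khramov}.

The dependence of the loss on the state of the bath is now understood. Laurent \emph{et al.}\ \cite{Laurent} showed that a weakly coupled impurity decays at the rate
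\begin{equation}
\Gamma_{\rm loss}=\gamma C, \label{eq:law}
\end{equation}
where $C$ is Tan's contact density \cite{Tan}, and they measured $\gamma$ for $^7$Li in $^6$Li. Much less is known about the magnitude of $\gamma$, which decides whether a mixture is stable. D'Incao and Esry \cite{DIncao} obtained scaling laws and their Efimov modulations in the dilute limits, without prefactors. Numerical three-body solutions exist for particular systems \cite{Numerics}, and the real energy shift of the impurity is known to second order \cite{Pierce}. Exact recombination rates have been derived for problems with a single scattering length \cite{Macek,Gogolin,Helfrich}.

In this Letter, we solve the three-body problem that determines $\gamma$. We use the difference-equation technique of Refs.~\cite{Macek,Gogolin,Helfrich}, which becomes applicable because the resonant bath pair brings no length scale and can be eliminated algebraically. We find that the sign of the interspecies scattering length controls the stability. If it is positive, $\gamma$ has a small upper bound fixed by the masses and this length alone. As applications we obtain absolute loss coefficients in the BEC and BCS limits and a bound on the ratio of inelastic to elastic collisions.

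We consider one impurity of mass $M$ in a balanced mixture of spin states $|1\rangle$ and $|2\rangle$ of mass $m$, with density $n$ per state and scattering length $a$. The impurity has scattering lengths $b_1$ and $b_2$ with the two states. We treat $(b_1,b_2)=(b,b)$, $(b,0)$, and $(b,-b)$ in the regime
\begin{equation}
r_0\ll |b|\ll \ell . \label{eq:regime}
\end{equation}
Here $r_0$ is the largest potential range or effective range, and $\ell$ is the shortest of $|a|$, the inverse Fermi wave number $1/k_F$, and the de Broglie wavelengths. When three atoms are much closer than $\ell$, both their energy and $1/a$ can be set to zero.

We label the bath pair by $i=0$ and the pair formed by the impurity and $|i\rangle$ by $i=1,2$. The masses enter through the angles
\begin{equation}
\theta=\arctan\sqrt{\frac{M}{2m+M}},\qquad \alpha=\frac{\pi}{2}-2\theta .
\end{equation}
Each pair has Jacobi vectors $\bm x_i$ within the pair and $\bm y_i$ toward the third atom, scaled so that the kinetic energy is $-(\hbar^2/m)(\nabla_x^2+\nabla_y^2)$. With the impurity at $\bm r_3$, we have $\bm x_0=\bm r_1-\bm r_2$, $\bm y_0=\tan\theta\,(2\bm r_3-\bm r_1-\bm r_2)$, and $\bm x_{1,2}=2\sin\theta\,(\bm r_{1,2}-\bm r_3)$. The scaled scattering lengths are $\beta_{1,2}=2b_{1,2}\sin\theta$ and $\beta_0=\infty$, and we write $\beta=\beta_1$. We set $x_i=R\cos w_i$ and $y_i=R\sin w_i$, where $R$ is the hyperradius. At $x_i=0$ the other hyperangles are $w_j=\theta_{ij}$, with $\theta_{01}=\theta_{02}=\theta$ and $\theta_{12}=\alpha$.

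The Faddeev form $\Psi=\sum_i\chi_i(x_i,y_i)/(x_iy_i)$ \cite{Nielsen} solves the free zero-energy Schr\"odinger equation if each $\chi_i$ is harmonic in the $(x,y)$ plane and vanishes at $y=0$. The contact condition $\Psi\propto 1/x_i-1/\beta_i$ for $x_i\to0$ reads
\begin{equation}
\partial_x\chi_i(0,y)+\sum_{j\ne i}\frac{2\chi_j|_{R=y,\,w=\theta_{ij}}}{y\sin2\theta_{ij}}=-\frac{\chi_i(0,y)}{\beta_i}. \label{eq:BP}
\end{equation}
For $b_2=0$ the condition on pair 2 is simply $\chi_2=0$. At $R\ll|b|$ there is an Efimov channel with exponent $s_0$, on which we impose the usual condition \cite{BH}
\begin{equation}
R^2\Psi\propto\Gamma(is_0)\Big(\frac{\kappa R}{2}\Big)^{-is_0}\!+e^{-2\eta}\,\Gamma(-is_0)\Big(\frac{\kappa R}{2}\Big)^{is_0}. \label{eq:3BC}
\end{equation}
All short-range physics is contained in $\kappa$ and $\eta\ge0$. The fraction $1-e^{-4\eta}$ of the incoming flux goes into deeply bound molecules. For $\eta=0$ and $|b|=\infty$ there is a trimer of energy $-\hbar^2\kappa^2/m$.

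The link to the gas is the standard short-distance factorization of the many-body wave function \cite{Tan,Werner}. For $|b|\ll R\ll\ell$ the impurity is uncorrelated with the bath to leading order, so the density of $|1\rangle$-$|2\rangle$ pairs around it is $C/(4\pi x_0)^2$. Other incoming channels, including those with two identical fermions, carry extra powers of $R/\ell$. We therefore need the solution with $\Psi\to1/x_0$ at large $R$ and no incoming dimers. Let $J$ be its inward three-atom flux in the space $(\bm x_0,\bm y_0)$. Including the Jacobian of the scaling, we obtain Eq.~(\ref{eq:law}) with
\begin{equation}
\gamma=\frac{J}{(4\pi)^2(2\tan\theta)^3}. \label{eq:match}
\end{equation}
This matching holds to leading order in $b/\ell$, for any $k_Fa$ and any temperature compatible with Eq.~(\ref{eq:regime}). The calculation of $J$ that follows is exact.

In a first step, we reduce Eq.~(\ref{eq:BP}) to a difference equation. For $\chi_j=c_jR^s\sin sw$, its left-hand side is $-s\cos(\pi s/2)\,y^{s-1}(c_i-\sum_{j\ne i}K_{\theta_{ij}}c_j)$, where
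\begin{equation}
K_\phi(s)=\frac{2\sin s\phi}{s\,\sin2\phi\,\cos(\pi s/2)}.
\end{equation}
The condition on the bath pair is thus solved by $c_0=K_\theta(c_1+c_2)$. Eliminating $c_0$ leaves the symmetric $2\times2$ matrix with $\cM_{11}=\cM_{22}=1-K_\theta^2$ and $\cM_{12}=-K_\alpha-K_\theta^2$. We take
\begin{equation}
\chi_i=\delta_{i0}\,y+A_iw+\int_{(-1/2)}\frac{ds}{2\pi i}\,c_i(s)R^s\sin sw, \label{eq:ansatz}
\end{equation}
where $(\sigma)$ denotes the upward line $\re s=\sigma$. The constants are $A_{1,2}=-2\beta_{1,2}/(\pi\cos\theta)$ and $A_0=K_\theta(0)(A_1+A_2)$. We require three properties of $c_1$ and $c_2$ in a strip $-1-\epsilon\le\re s\le\epsilon$, for some small $\epsilon>0$.

(a) Near the imaginary axis,
\begin{equation}
c_i(s-1)=-\beta_i\,s\sum_{j=1,2}\cM_{ij}(s)\,c_j(s). \label{eq:diff}
\end{equation}

(b) The only singularities are simple poles at $-1$ and $\pm is_0$ and a double pole $c_i\simeq A_i/s^2$ at the origin.

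(c) The ratio $c_i(s)|\beta|^s/\Gamma(-s)$ tends exponentially fast to zero for $\im s\to-\infty$ and to a constant $d_i$ for $\im s\to+\infty$, with $d_i=0$ unless $\beta_i>0$.

Property (c) controls the convergence. We may subtract $\frac{i}{2}d_i\Gamma(-s)(Re^{-iw}/\beta)^s$ from the integrand of $\chi_{1,2}$. By the Cahen-Mellin formula this term integrates to $\frac{i}{2}d_i\,e^{(-x+iy)/\beta}$, an outgoing weakly bound dimer. The remainder decays exponentially along the path, uniformly in $0\le w\le\pi/2$, and so does the integrand of $\chi_0$. The boundary values at $x=0$ are hence analytic in $y$. It suffices to check Eq.~(\ref{eq:BP}) when $y$ has a small positive phase, and then no subtraction is needed.

For $i=0$, Eq.~(\ref{eq:BP}) holds by construction. For $i=1,2$ its left-hand side is
\begin{multline}
\frac{1}{\cos\theta}-\frac1y\sum_j\cM_{ij}(0)A_j\\
-\int_{(-1/2)}\frac{ds}{2\pi i}\,s\cos\frac{\pi s}{2}\,y^{s-1}\sum_j\cM_{ij}c_j .
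\end{multline}
We move the path to $\re s=\epsilon$. By (a) and (b) the integrand is regular at $\pm is_0$, and the residue at $s=0$ cancels the second term. Inserting Eq.~(\ref{eq:diff}) and shifting $s$ by one, we are left with
\begin{equation}
\frac{1}{\cos\theta}-\frac{1}{\beta_i}\int_{(\epsilon-1)}\frac{ds}{2\pi i}\,c_i(s)\,y^s\sin\frac{\pi s}{2}.
\end{equation}
This equals $-\chi_i(0,y)/\beta_i$, as required, because $\pi A_i/2=-\beta_i/\cos\theta$.

The behavior at small and large $R$ follows from the poles. Moving the path in Eq.~(\ref{eq:ansatz}) to the right cancels $A_iw$ and leaves the Efimov waves $R^{\pm is_0}$, up to $O(R^\epsilon)$. Moving it to the left picks up the pole at $-1$, where we write
\begin{equation}
c_1+c_2=\rho\Big[\frac{1}{s+1}+\xi+O(s+1)\Big].
\end{equation}
Equation (\ref{eq:diff}) at $s\to0$ shows that $c_1$ and $c_2$ have real residues there, with
\begin{equation}
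\rho=\frac{8\sin^2\theta}{\pi\cos\theta}\,Q,\qquad Q=\sum_{i,j}b_i\cM_{ij}(0)b_j .
\end{equation}
Since $K_\theta\simeq2/[\pi(s+1)\cos\theta]$, the pole of $c_0$ is double. It contributes $iZ/(x_0R^2)$ to $\Psi$, with $Z=-2\rho\im\xi/(\pi\cos\theta)$. All other terms down to this order are real, apart from the dimer waves. The remaining integrals are $O(R^{-1-\epsilon})$ in $\chi_i$ and do not contribute to the flux as $R\to\infty$. Interference with the dimer waves also drops out, because $e^{-x/\beta}$ is orthogonal on $x>0$ to the zero-energy pair function $x-\beta$. With the current $(2\hbar/m)\im\Psi^*\partial_R\Psi$ and the surface element $(4\pi)^2x^2y^2R\,dw$, we get $J=(4\pi)^2\pi\hbar Z/m$. Hence \cite{Unique}
\begin{equation}
\gamma=-\frac{2\hbar\,Q}{\pi m\tan\theta}\,\im\xi . \label{eq:flux}
\end{equation}
Each dimer wave carries the flux $(4\pi)^2\hbar|d_i|^2/4m$, so the part of $\gamma$ that produces weakly bound dimers is
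\begin{equation}
\gamma_{\rm w}=\frac{\hbar\,(|d_1|^2+|d_2|^2)}{32\,m\tan^3\theta}. \label{eq:dimerflux}
\end{equation}

In a second step, we construct the $c_i$. We begin with an impurity that couples equally to $\nu$ spin states. For $\nu=2$ we have $c_1=c_2=c$, and for $\nu=1$ we have $c_1=c$ and $c_2=0$. Equation (\ref{eq:diff}) becomes $c(s-1)=-\beta s\Lambda(s)c(s)$, with
\begin{equation}
\Lambda(s)=1-(\nu-1)K_\alpha(s)-\nu K_\theta(s)^2, \label{eq:Lambda}
\end{equation}
and $Q=\nu b^2\Lambda(0)$. For $0<\phi<\pi/2$, $K_\phi(it)$ decreases from $2\phi/\sin2\phi>1$ at $t=0$ and vanishes exponentially at large $t$. Indeed, its logarithmic derivative $\phi\coth\phi t-1/t-\frac{\pi}{2}\tanh\frac{\pi t}{2}$ is negative, because $\coth z-1/z<\tanh z$ for $z>0$. Thus $\Lambda(0)<0$, and $\Lambda$ has exactly two zeros on the imaginary axis. They are simple and define the Efimov exponent through $\Lambda(\pm is_0)=0$.

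We put $u=\pi s_0$ and remove these zeros by defining
\begin{equation}
L(s)=\Lambda(s)\,\frac{\cos\pi s+\cosh u}{\cos\pi s-\cosh u}.
\end{equation}
This even function is analytic near the imaginary axis, is positive on it, and tends exponentially to 1 along it. For $-1<\re s<0$ let
\begin{equation}
\ln H(s)=\frac12\int_{-\infty}^{\infty}dt\,\ln L(it)\,\cot\pi(s-it). \label{eq:H}
\end{equation}
By deforming the path, $H$ extends without zeros or poles to the slightly wider strip used above. At the edge points $s=i\tau$ and $s=i\tau-1$, $\ln H$ equals the same imaginary principal value plus $-\frac12\ln L(i\tau)$ and $+\frac12\ln L(i\tau)$, respectively. Therefore $H(s-1)=L(s)H(s)$ and $H(0)=L(0)^{-1/2}$. Moreover, $H$ is real for real $s$ and tends exponentially to constants of modulus one as $\im s\to\pm\infty$.

The solution is
\begin{equation}
c(s)=N\,\Gamma(-s)\,(-\beta)^{-s}H(s)\,\frac{p+\cot\pi s}{\cosh u-\cos\pi s}, \label{eq:solution}
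\end{equation}
where $-\beta=|\beta|e^{i\vartheta}$, with $\vartheta=0$ for $b<0$ and $\vartheta=\pi$ for $b>0$. Substitution verifies (a). The poles are those listed in (b), and the strength of the double pole fixes $N=4b\tan\theta\,\sinh u\,|\Lambda(0)|^{1/2}$. Property (c) holds with $d_1=0$ for $b<0$ and $|d_1|=2|N(p-i)|$ for $b>0$.

The constant $p$ is set by Eq.~(\ref{eq:3BC}). The residues at $\pm is_0$ are proportional, with a common factor, to $\Gamma(\mp is_0)H(\pm is_0)(-\beta)^{\mp is_0}(p\mp i\coth u)R^{\pm is_0}$. The condition is therefore $(p-i\coth u)/(p+i\coth u)=e^{2i\zeta}$, or
\begin{equation}
p=-\coth u\,\cot\zeta,\qquad \zeta=\Phi+i(\eta+s_0\vartheta). \label{eq:p}
\end{equation}
Here $\Phi=s_0\ln(\kappa|b|\sin\theta)+\delta$, and $\delta=-\arg H(is_0)$ is the principal value
\begin{equation}
\delta=\frac12\,{\rm P}\!\!\int_{-\infty}^{\infty}dt\,\ln L(it)\,\coth\pi(s_0-t). \label{eq:delta}
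\end{equation}

The loss coefficient can now be read off. Equation (\ref{eq:solution}) gives $\im\xi=\pi\im p-\vartheta$, and Eq.~(\ref{eq:flux}) becomes $\gamma=\gamma_0(\im p-\vartheta/\pi)$, with
\begin{equation}
\gamma_0=\frac{2\nu\hbar b^2}{m\tan\theta}\left[\frac{4\nu\theta^2}{\sin^22\theta}+(\nu-1)\frac{\pi-4\theta}{\sin4\theta}-1\right]. \label{eq:gamma0}
\end{equation}
For $v>0$ we have
\begin{equation}
-\im\cot(\Phi+iv)=\frac{\sinh v\cosh v}{\sin^2\Phi+\sinh^2v}. \label{eq:kernel}
\end{equation}
This function ranges from $\tanh v$ to $\coth v$, and its mean over $\Phi$ is 1. For $b<0$ we obtain
\begin{equation}
\gamma=\gamma_0\,\frac{\coth u\,\sinh\eta\cosh\eta}{\sin^2\Phi+\sinh^2\eta}, \label{eq:neg}
\end{equation}
and for $b>0$
\begin{equation}
\gamma=\gamma_0\,\frac{\cos^2\Phi+\sinh^2\eta+\coth u\,\sinh\eta\cosh\eta}{\sin^2\Phi+\sinh^2(u+\eta)}. \label{eq:pos}
\end{equation}
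These line shapes have the form familiar from identical bosons \cite{BH,Helfrich}, but their amplitude and phase are now fixed for an impurity in a resonant bath. For $b>0$ the maximum of Eq.~(\ref{eq:kernel}) gives $\gamma/\gamma_0\le\coth u\coth(u+\eta)-1$. Whatever the values of $\kappa$ and $\eta$, it follows that
\begin{equation}
\gamma\le\gamma_{\max}=\frac{\gamma_0}{\sinh^2\pi s_0}\qquad(b>0), \label{eq:bound}
\end{equation}
with equality at $\eta=\Phi=0$. Values are listed in Table~\ref{tab}. For $b<0$ there are instead Efimov resonances at $\sin\Phi=0$ \cite{Resonance}. In that case $\gamma$ never falls below $\gamma_0\coth u\tanh\eta$, and its mean over $\Phi$ is $\gamma_0\coth u$ for every $\eta>0$.

\begin{table}[b]
\caption{\label{tab}Efimov exponent, amplitude (\ref{eq:gamma0}), and upper bound (\ref{eq:bound}) for an impurity coupled to $\nu$ spin states. The last two columns are in units of $\hbar b^2/m$.}
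\begin{ruledtabular}
\begin{tabular}{lcccc}
Masses & $\nu$ & $s_0$ & $\gamma_0$ & $\gamma_{\max}$\\ \hline
$M=m$ & 2 & 1.006 & 21.7 & 0.16\\
$^7$Li in $^6$Li & 2 & 1.007 & 21.1 & 0.15\\
$^{40}$K in $^6$Li & 2 & 1.083 & 19.3 & 0.086\\
$^{133}$Cs in $^6$Li & 1 & 0.664 & 2.79 & 0.18\\
\end{tabular}
\end{ruledtabular}
\end{table}

The solution can be checked in three ways. First, the outgoing dimer flux (\ref{eq:dimerflux}) gives $\gamma_{\rm w}=\gamma_0\sinh^2u\,|p-i|^2$. This is Eq.~(\ref{eq:pos}) without the last term of the numerator, so it equals the total loss at $\eta=0$, as it must. Second, the perturbative energy shift of Pierce \emph{et al.}\ \cite{Pierce} contains the logarithm of a three-body length. In our notation its coefficient is exactly $\hbar\gamma_0C/2\pi$ with $\nu=2$, which confirms the mass dependence of Eq.~(\ref{eq:gamma0}). Third, Eq.~(\ref{eq:delta}) reproduces the known resonance position when it is applied to three identical bosons \cite{Phase}.

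The method extends to opposite scattering lengths, $b_1=-b_2=b>0$, for which the mean-field shift of the impurity vanishes. Here two channels remain coupled. For $c_\pm=(c_1\pm c_2)/2$, Eq.~(\ref{eq:diff}) reads
\begin{equation}
\begin{split}
c_+(s-1)&=-\beta s\,[1+K_\alpha(s)]\,c_-(s),\\
c_-(s-1)&=-\beta s\,\Lambda(s)\,c_+(s),
\end{split} \label{eq:coupled}
\end{equation}
with $\Lambda$ and $s_0$ taken at $\nu=2$. We set $h=\pi s_0/2$ and define
\begin{equation}
L_-=1+K_\alpha,\qquad L_+=\Lambda\,\frac{\cos(\pi s/2)+\cosh h}{\cos(\pi s/2)-\cosh h}.
\end{equation}
Both functions have the properties of $L$. In place of Eq.~(\ref{eq:H}) we use
\begin{multline}
\ln H_\pm(s)=\frac14\int_{-\infty}^{\infty}dt\,\Big[\ln L_\pm(it)\cot\frac{\pi(s-it)}{2}\\
-\ln L_\mp(it)\tan\frac{\pi(s-it)}{2}\Big].
\end{multline}
The edge values now give $H_\pm(s-1)=L_\mp(s)H_\mp(s)$. The function
\begin{equation}
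f(s)=e^{-i\pi s/2}\,\frac{p-\tan(\pi s/2)}{\cosh h-\cos(\pi s/2)}
\end{equation}
obeys $L_+(s)f(s-2)=\Lambda(s)f(s)$, so Eq.~(\ref{eq:coupled}) is solved by
\begin{equation}
\begin{split}
c_+&=N'\,\Gamma(-s)\,\beta^{-s}H_+(s)f(s),\\
c_-&=N'\,\Gamma(-s)\,\beta^{-s}H_-(s)f(s-1).
\end{split}
\end{equation}
The double pole at the origin occurs only in $c_-$, in accordance with $A_2=-A_1$, and it fixes $N'$. The poles at $-1$ and $\pm is_0$ occur only in $c_+$, so (b) holds. As $\im s\to+\infty$, $H_+$ and $H_-$ have the same limit and $f\to-2(p-i)$, whence $d_2=0$. Since $f$ vanishes exponentially in the opposite direction, (c) holds as well.

Matching the residues to Eq.~(\ref{eq:3BC}) as before gives $p=-\tanh h\,\cot[\Phi+i(h+\eta)]$, where $\Phi$ now contains $\delta=-\arg H_+(is_0)$. At $s=-1$ we find $\im\xi=\frac{\pi}{2}(\im p-1)$, and $Q=2b^2[1+K_\alpha(0)]$ is positive. Equation (\ref{eq:flux}) yields $\gamma=\gamma_0'(1-\im p)$, that is,
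\begin{equation}
\begin{split}
\gamma&=\gamma_0'\,\frac{\sin^2\Phi+\sinh^2\eta+\tanh h\,\sinh\eta\cosh\eta}{\sin^2\Phi+\sinh^2(h+\eta)},\\
\gamma_0'&=\frac{2\hbar b^2}{m\tan\theta}\left[1+\frac{\pi-4\theta}{\sin4\theta}\right].
\end{split} \label{eq:opp}
\end{equation}
This line shape differs from both earlier ones. Because $\im p\ge\tanh^2h$, it obeys the sharp bound $\gamma\le\gamma_0'/\cosh^2(\pi s_0/2)$, which is $1.2\,\hbar b^2/m$ for equal masses. The loss thus stays bounded even though one scattering length is negative.

These results give absolute values for the two- and three-body coefficients used in Ref.~\cite{Spiegelhalder}. In the BEC limit $C=8\pi n/a$, and in the BCS limit $C=16\pi^2a^2n^2$ \cite{Laurent}. The rates are then $L_2n$ and $L_3n^2$, with
\begin{equation}
L_2=8\pi\gamma/a,\qquad L_3=16\pi^2a^2\gamma .
\end{equation}
This supplies the prefactors of the $b^2/a$ and $a^2b^2$ laws of Ref.~\cite{DIncao}.

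For sympathetic cooling, the loss must be compared with the elastic collision rate. In a nondegenerate gas on resonance $C=16\pi n^2\lambda_T^2$ \cite{Yu}, with $\lambda_T=(2\pi\hbar^2/mk_BT)^{1/2}$. For $\nu=2$ the elastic rate is $\Gamma_{\rm el}=8\pi b^2n\bar v$, where $\bar v=2\sqrt2\,\hbar/(m\lambda_T\sin\theta)$ is the mean relative speed. For $b>0$ we conclude that
\begin{equation}
\frac{\Gamma_{\rm loss}}{\Gamma_{\rm el}}\le\frac{\sin\theta}{\sqrt2}\,\frac{m\gamma_{\max}}{\hbar b^2}\,n\lambda_T^3 ,
\end{equation}
which is $0.04\,n\lambda_T^3$ for the K-Li masses. The scattering length cancels. Within the regime (\ref{eq:regime}), weaker coupling therefore brings no systematic gain, whereas a positive $b$ brings the factor $1/\sinh^2\pi s_0$.

The existing measurements lie below our bound. On resonance, the data of Ref.~\cite{Spiegelhalder} correspond to a K loss rate of $0.07\,$s$^{-1}$ at a mean density $n=1.2\times10^{12}\,$cm$^{-3}$. With $C\approx0.11\,k_F^4$ \cite{Laurent} evaluated at this density and $b=+60\,a_0$, where $a_0$ is the Bohr radius, this means $\gamma\approx0.02\,\hbar b^2/m$. Equation (\ref{eq:bound}) would allow at most $0.3\,$s$^{-1}$. For $b=-60\,a_0$, by contrast, the mean of Eq.~(\ref{eq:neg}) would be about $70\,$s$^{-1}$. For $^7$Li, with $b=+40.8\,a_0$, the measured $\gamma=1.17(11)\times10^{-27}\,$m$^4$/s \cite{Laurent} equals $0.024\,\hbar b^2/m$, one sixth of the bound.

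This comparison is only indicative. In both mixtures $b$ exceeds the van der Waals length by less than a factor of two, so range corrections, which we have not calculated, may be large. We have also not solved Eq.~(\ref{eq:diff}) for other ratios $b_2/b_1$. By symmetry, a small difference between $b_1$ and $b_2$ enters at second order, but this correction need not share the factor $1/\sinh^2\pi s_0$.

Our solution shows that a positive interspecies scattering length can protect an impurity in a resonant Fermi gas without Pauli blocking and without favorable short-range chemistry. A quantitative test is possible with $^{133}$Cs in $^6$Li. Its 843-G resonance with Li$|1\rangle$ \cite{LiCs} lies in the strongly interacting regime of the bath and approximates the case $\nu=1$ with tunable $b$. There a measurement of $\kappa$ and $\eta$ on the side $b<0$ would predict the loss for $b>0$ with no further input. Once these two parameters are known, impurity loss also measures the local contact on an absolute scale.

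\begin{thebibliography}{99}
\bibitem{Unique} Any two solutions give the same $\gamma$. Their difference has no $1/x_0$ term, so its three-atom part falls off as $R^{-3}$ and carries no flux. Its outgoing dimer flux and its absorbed flux are nonnegative and add up to zero. The two solutions therefore have the same dimer amplitudes and, if $\eta>0$, the same Efimov amplitude.
\bibitem{Resonance} Close to a resonance with small $\eta$, the matching to the gas also requires $|p|\,b^2\ll\ell^2$. For $b>0$ this is automatic, because $p$ is bounded.
\bibitem{Phase} For identical bosons $\Lambda=1-2K_{\pi/6}$. A five-point midpoint sum on $t>0$ with step $s_0/2$, done by hand, gives $\delta\approx0.284$. The resonance then lies at $\kappa|a|=2e^{-\delta/s_0}\approx1.51$, in agreement with the value $1.5076$ of Ref.~\cite{Gogolin}. For our problem with $M=m$ and $\nu=2$, the same sum gives $\delta\approx0.96$ and a resonance at $\kappa|b|\approx0.77$.
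\end{thebibliography}

\end{document}
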